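# Edge-coloring with $(1+\varepsilon)\Delta$ colors in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we give a deterministic algorithm that properly edge-colors any $n$-vertex simple graph of maximum degree $\Delta\ge1/\varepsilon$ with $(1+\varepsilon)\Delta$ colors, using $O(\log n)$ bits of working memory. No upper bound on $\Delta$ is assumed. In particular, Vizing's theorem can be realized in logarithmic space on graphs of bounded degree. We also give a single logarithmic-space algorithm that uses $\Delta+o(\Delta)$ colors. Both results yield deterministic parallel algorithms of depth $O(\log n)$.

## 1. Introduction

### 1.1. The main results

Graphs are finite and simple unless we call them multigraphs. We write $[k]=\{1,\dots,k\}$ and take logarithms to base $2$. An edge-coloring is **proper** if edges with a common end have different colors. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and one more always suffices.

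**Theorem 1.1** (Vizing [Viz64]). *Every graph of maximum degree $\Delta$ has a proper edge-coloring with $\Delta+1$ colors.*

Deciding whether $\Delta$ colors suffice is NP-complete [Hol81], so algorithms aim for $\Delta+1$ or $(1+\varepsilon)\Delta$ colors. We study the memory needed to find such a coloring. The graph is on a read-only tape, the coloring goes to a write-only tape, and only the work tape is counted.

Space is closely tied to parallel time, and it is in the parallel setting that the problem has mostly been studied; see Table 1. Coloring with $(1+\varepsilon)\Delta$ colors has been in $\mathsf{NC}$ since the 1990s. Coloring with $\Delta+1$ colors was recently placed in $\mathsf{RNC}$ and quasi-$\mathsf{NC}$ by Chae et al. [Cha+26]; see [Par26] for an algorithm with near-linear work.

| Colors | Parallel depth | Deterministic? | References |
|---|---|---|---|
| $\Delta$ (bipartite, $\Delta$ a power of 2) | $O(\log\Delta\log n)$ | Yes | [LPV81] |
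| $\Delta+1$ | $O(\Delta^5\log^4n+\Delta^7\log n)$ | Yes | [KS87] |
| $\Delta+1$ | $O(\Delta^9\log^2n)$ | Yes | Liang et al., see [FM26] |
| $\Delta+1$ | $O(\Delta^4\log^4n)$ | Yes | [EK26] |
| $\Delta+1$ | $O(\Delta^3\log^4n)$ | Yes | [FM26] |
| $\Delta+1$ | $\min\{\Delta,\sqrt n\}\operatorname{polylog}n$ | Yes | [GHY26] |
| $\Delta+1$ | $\operatorname{polylog}n$ | With quasipolynomial work | [Cha+26] |
| $(1+\varepsilon)\Delta$, $\varepsilon$ fixed | $\operatorname{polylog}n$ | Yes | [Lia95, FR96] |
| $\Delta+1$, $\Delta$ fixed | $O(\log n)$ | Yes | **This paper** |
| $(1+\varepsilon)\Delta$, $\varepsilon$ fixed | $O(\log n)$ | Yes | **This paper** |
| $\Delta+o(\Delta)$ | $O(\log n)$ | Yes | **This paper** |

**Table 1.** Selected parallel edge-coloring algorithms.

Algorithms for this problem typically halve the degree $\log\Delta$ times, or shrink the set of uncolored edges in $\Omega(\log n)$ phases. Each phase follows long paths and costs at least $\log n$ in depth or space. This leaves the following question.

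> *Can every graph be edge-colored with a nearly optimal number of colors in **deterministic logarithmic space**?*

To our knowledge, the answer was not known even with $O(\Delta)$ colors, and it was not known whether $\Delta+1$ colors are attainable for every fixed $\Delta$. Our main result answers the question in the affirmative and covers both cases.

> **Theorem 1.2** ($(1+\varepsilon)\Delta$ colors in logarithmic space). *Given $0<\varepsilon<1$ and an $n$-vertex graph of maximum degree $\Delta\ge1/\varepsilon$, a proper edge-coloring with at most $(1+\varepsilon)\Delta$ colors can be computed deterministically in space $O(\varepsilon^{-3}\log(2/\varepsilon)\log n)$.*

The hypothesis $\Delta\ge1/\varepsilon$ only says that $\Delta+1$ colors are allowed. When $\Delta$ is large, the dependence on $\varepsilon$ can be removed.

> **Theorem 1.3** ($\Delta+o(\Delta)$ colors in logarithmic space). *There is a deterministic algorithm that uses space $O(\log n)$ and properly edge-colors every $n$-vertex graph of maximum degree $\Delta\ge3$ with $\Delta+O(\Delta/(\log\log\Delta)^{1/5})$ colors.*

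Logarithmic space can be simulated in $O(\log n)$ time on an EREW PRAM with polynomially many processors [KR90]. This gives the last three rows of Table 1. The polynomials are large, so we do not improve the known work bounds. Whether $\Delta+1$ colors can be reached in logarithmic space for unbounded $\Delta$ remains open.

### 1.2. Overview of the proof

There are two largely independent parts: an exact algorithm for small degrees, and a reduction from large degrees to small ones.

**Small degrees: inserting stars.** We follow the proof of Vizing's theorem that inserts one vertex at a time and keeps two missing colors at each of its neighbors [EFK84; Sch03, Chapter 28]. To save space, we must insert a constant fraction of the vertices at once, and every insertion must succeed. Alternating paths couple the stars of distant vertices, so a swap that helps one star may harm another.

Swaps on many disjoint pairs of colors are used in [FM26] and [Cha+26, §6] to randomize missing colors. We choose the swaps deterministically, along an Euler tour of a signed multigraph. Such a tour may leave one parity error in each component, but we can choose the sign of that error. With a suitable schedule, this is enough to produce one color that is usable at *all* the stars. We set that color aside and recurse.

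**Large degrees: one random partition.** We assign the edges to classes of constant expected degree and discard the edges at overloaded vertices; compare the subsampling in [BCPS24]. Every vertex must lose only a small fraction of its edges. We ensure this with the resampling method of Moser and Tardos [MT10], in the version of Chung, Pettie, and Su [CPS17]. A long run has a short description, and so the process stops after $O(\log n/\log\Delta)$ rounds. Each round costs only $O(\log\Delta)$ additional bits.

**The discarded edges.** These must be colored with a number of colors linear in their maximum degree. We first lose a logarithmic factor, using walks on expanders, and then remove the loss with another random partition.

Section 2 collects tools for small-space computation, and §3 treats small degrees. The resampling algorithm and the random partition are analyzed in §4 and §5. Section 6 gives the coloring with $O(\Delta)$ colors, and §7 proves Theorems 1.2 and 1.3.

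## 2. Notation and Preliminaries on Small-Space Computation

Throughout, $n$ is the number of vertices of the original graph, and *logspace* means deterministic space $O(\log n)$. All auxiliary objects and degree bounds are polynomially bounded in $n$. Bipartite graphs come with a bipartition. A composition of $t$ logspace steps, with all intermediate outputs bounded by a fixed polynomial, runs in space $O(t\log n)$: intermediate bits are recomputed whenever they are needed.

The **spectral norm** $\|f\|$ of $f\colon\{0,1\}^M\to\mathbb R$ is the sum of the absolute values of its Fourier coefficients. It is subadditive, submultiplicative, and at least $\max|f|$. The indicator of a subspace has norm $1$, and a Boolean function of $b$ bits has norm at most $2^b$.

We use four standard facts.

* **(F1)** Undirected connectivity is in logspace [Rei08]. So is finding a spanning forest: keep each edge whose ends are not connected by earlier edges.
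* **(F2)** For polynomially bounded $M$ and $1/\delta$, there is a logspace generator of strings in $\{0,1\}^M$ with seed length $O(\log n)$ and bias $\delta$ [AGHP92]. Using it in place of uniform bits changes the expectation of any $f$ by at most $\delta\|f\|$.
* **(F3)** For every $Q\ge2$, there is a regular multigraph of constant degree on $Q^2$ vertices, with neighbors computable in space $O(\log Q)$, that has the following property. If $A_1,\dots,A_T$ are vertex sets of density at most $1/4$ and $w_1,\dots,w_T$ is a random walk with uniform start, then $\mathbb P[w_t\in A_t\text{ for all }t]\le2^{1-T}$. A fixed power of the Margulis–Gabber–Galil expander works [HLW06, §§3, 8].
* **(F4)** If $Z$ is a function of $r$ independent variables, each of which can change it by at most $c$, then $\mathbb P[|Z-\mathbb EZ|>x]\le2\exp(-2x^2/(rc^2))$ [McD89].

Local steps can be composed more cheaply than arbitrary ones.

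**Lemma 2.1.** *Let $\Gamma$ be a logspace computable graph of maximum degree at most $d$, where $d\ge2$. Suppose each vertex $v$ has states $s_0(v),\dots,s_T(v)$ of $O(\log n)$ bits, with $s_0$ computable in logspace. Suppose $s_t(v)$ is computed from $v$ and $t$ by a logspace procedure that may query $s_{t-1}$ at $v$ and its neighbors. If this procedure retains only $O(\log d)$ bits besides $v$ and $t$ during each query, then $s_T$ is computable in space $O(\log n+T\log d)$.*

*Proof.* Evaluate recursively, with one global copy of $(v,t)$ and one scratch area of $O(\log n)$ bits. To query $u$, push onto a stack the retained bits and the position of $v$ in the closed neighborhood of $u$. Then replace $(v,t)$ by $(u,t-1)$. The answer is returned in the scratch area, and the stored position recovers $v$. The stack has at most $T$ entries of $O(\log d)$ bits. ∎

As a first application, we implement a standard color reduction [GPS88, KW06].

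**Lemma 2.2.** *Let $d,K\ge2$. Given a graph of maximum degree at most $d$ and a proper vertex-coloring with $K$ colors, a proper vertex-coloring with $d+1$ colors can be computed in space $O(\log n+d\log d\log K)$.*

*Proof.* Write the given colors with $\lceil\log K\rceil$ bits. Every vertex holds a value in $[d+1]$, initially $1$. There is one phase for each bit, and each phase has $d+1$ rounds. In round $i$ of phase $j$, every vertex with current value $i$ and $j$-th bit $1$ switches to the least value held by none of its neighbors.

We claim that after phase $j$, adjacent vertices whose given colors agree outside the first $j$ bits have different values. This is vacuous for $j=0$. If the $j$-th bits of such a pair agree, their values differ at the start of the phase by induction. They then never switch in the same round, so their values stay different. If their $j$-th bits differ, exactly one of them ever switches, and it does so at least once.

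Thus the final values form a proper coloring. Lemma 2.1 gives the space bound. ∎

The **label** of an edge in a bipartite graph is the pair of its positions in the adjacency lists of its left and right ends. Adjacent edges have different labels.

## 3. The Star Insertion Algorithm

The goal of this section is the following.

**Proposition 3.1.** *A graph of maximum degree at most $\Delta$, where $\Delta\ge2$, can be properly edge-colored with $\Delta+1$ colors in space $O(\Delta^3\log\Delta\log n)$.*

### 3.1. Signed Euler partitions

We need a signed version of the Euler partition [Gab76]. Consider a finite set of **tokens**, partitioned into **groups**. Each group $X$ has a sign $\sigma(X)\in\{-1,1\}$. Some disjoint pairs of tokens are **linked**, and each link is marked *equal* or *opposite*.

**Lemma 3.2.** *In logspace, one can color the tokens red and blue so that linked tokens have equal or opposite colors as marked, and the number $r$ of red tokens in each group $X$ satisfies*
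$$r\in\Big\{\tfrac{|X|-1}2,\ \tfrac{|X|+1}2\Big\}\ \text{ if $|X|$ is odd},\qquad r\in\Big\{\tfrac{|X|}2,\ \tfrac{|X|}2+\sigma(X)\Big\}\ \text{ if $|X|$ is even}.$$

*Proof.* Add one token to each group of odd size. Then link every unlinked token to a new one, with either mark, and collect these last tokens in a group $X_0$. Groups and links now form a multigraph with even degrees. Every originally odd group is adjacent to $X_0$.

We find an Euler tour of each component, following [AV84]. Pair up the tokens of each group, and call these pairs *transitions*. Links and transitions together partition the tokens into cycles. Form the bipartite multigraph whose vertices are the cycles and the groups, with one edge for each transition. Find a spanning forest by (F1).

If $a_1b_1,\dots,a_pb_p$ are the transitions of the forest in some group, replace them by $a_1b_2,\dots,a_pb_1$. When this is done one group at a time, acyclicity ensures that each replacement merges $p$ distinct cycles into one. Hence making all the replacements leaves one cycle per component.

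Cut each cycle at one transition, chosen in $X_0$ if possible. Color the resulting path so that every link is respected and every remaining transition has one token of each color. If the cut transition is monochromatic and lies in a group $X\ne X_0$, then $X$ was originally even. In that case, exchange red and blue along the whole path if necessary, so that the cut transition is red exactly when $\sigma(X)=1$. Deleting the added tokens gives the required coloring. ∎

For a graph, take the half-edges as tokens, the vertices as groups, and the edges as links. Marking all links equal, or all links opposite, gives the following familiar facts.

**Corollary 3.3.** *Let $G$ have maximum degree at most $D$. In logspace, one can split $G$ into two graphs of maximum degree at most $D/2+1$. One can also orient $G$ in logspace so that all in-degrees and out-degrees are at most $D/2+1$.*

### 3.2. Finding a color common to all stars

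A **$k$-system** is a graph $H$ with a proper edge-coloring from $[k]$, together with disjoint groups of edges of $H$. Each group consists of $k-1$ disjoint pairs of edges. Each edge in a group has an end of degree $1$ and is called a token. To *recolor* the system is to replace its coloring by another proper coloring from $[k]$.

**Lemma 3.4.** *For $k\ge2$, a $k$-system can be recolored in $O(\log k)$ logspace steps so that, for some color $c$, every group has either one or two tokens of color $c$.*

The **deficit** of a set $P\subseteq[k]$ at a group $X$ is $2|P|$ minus the number of tokens of $X$ with color in $P$. Since $|X|=2k-2$, a set with deficit $z$ has a complement with deficit $2-z$. We want a single color whose deficit is $0$ or $1$ at every group. The basic operation halves a set of colors.

**Lemma 3.5.** *Let $P\subseteq R\subseteq[k]$ with $|R|=2|P|$. A $k$-system can be recolored in logspace so that, at every group, the old deficit $z$ of $R$ and the new deficit $z'$ of $P$ satisfy*
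$$|z'-1|-2\le\tfrac12\big(|z-1|-2\big),\tag{3.1}$$
*as well as*
$$z=-1\Rightarrow z'\in\{-1,0\},\qquad z\in\{0,1,2\}\Rightarrow z'\in\{0,1\},\qquad z=3\Rightarrow z'\in\{1,2\}.\tag{3.2}$$

*Proof.* Match the colors of $P$ with those of $R\setminus P$. The edges carrying a matched pair of colors form paths and cycles. We may swap the two colors on any collection of these components, for all matched pairs at once. A component containing a token is a path that begins or ends with that token, so it contains at most two tokens.

Consider only the tokens with color in $R$, and call a token red if its color is in $P$. Link two tokens if they lie in the same component. Mark the link *equal* if they have the same color and *opposite* otherwise. Every red/blue coloring that respects the links can be realized by swaps.

Apply Lemma 3.2 with $\sigma=1$ at the groups with $z\ge1$, and $\sigma=-1$ at the others. A group has $2|R|-z$ tokens under consideration. If $r$ of them become red, then $z'=|R|-r$. Hence
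$$z'\in\begin{cases}\{(z-1)/2,\ (z+1)/2\}&\text{if $z$ is odd},\\ \{z/2,\ z/2-1\}&\text{if $z\ge2$ is even},\\ \{z/2,\ z/2+1\}&\text{if $z\le0$ is even}.\end{cases}$$
This gives (3.2). It also gives $(z-1)/2\le z'\le1$ for $z\le0$ and $0\le z'\le(z+1)/2$ for $z\ge1$, which imply (3.1). ∎

If $k$ is a power of $2$, repeated halving proves Lemma 3.4. For general $k$, we combine halving with complementation.

*Proof of Lemma 3.4.* Let $L=\lceil\log(2k)\rceil$, and define
$$s_0=1,\qquad s_{i+1}=\min\{2s_i,\ k-2s_i\}.$$
Then $0\le s_i\le k/2$ for all $i$. Start with $P_{2L+2}=[s_{2L+2}]$, and perform the following step for $i=2L+1,\dots,0$.

1. If $s_{i+1}=2s_i$, let $R_i=P_{i+1}$. Otherwise, let $R_i=[k]\setminus P_{i+1}$ and call step $i$ a *reflection*. In both cases, $|R_i|=2s_i$.
2. Let $P_i$ consist of the $s_i$ smallest elements of $R_i$, and apply Lemma 3.5 to $P_i\subseteq R_i$.

The sets $P_i$ depend only on $k$, and $P_0$ consists of a single color $c$.

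Fix a group. Let $z_i$ be the deficit of $P_i$ just after step $i$, and let $z_{2L+2}$ be the initial deficit of $P_{2L+2}$. Complementation preserves $|z-1|$, and $|z_{2L+2}-1|\le2k$. So $L$ applications of (3.1) give $|z_{L+2}-1|-2<1$, that is, $-1\le z_{L+2}\le3$. By (3.2),
$$z_i\in\{-1,0,1,2\}\qquad\text{for all }i\le L+1.$$

We claim that $z_1\in\{0,1,2\}$. Suppose some step $i\in[L]$ is a reflection. Before that step, the deficit of $R_i$ is $2-z_{i+1}\in\{0,1,2,3\}$, so $z_i\in\{0,1,2\}$. This set is preserved by complementation and by halving, and the claim follows. If no such step exists, then $2^Ls_1=s_{L+1}\le k/2$. Thus $s_1=0$ and $z_1=0$.

Consequently, $R_0$ has deficit in $\{0,1,2\}$ before the last step, and (3.2) gives $z_0\in\{0,1\}$. ∎

### 3.3. Completing the coloring

**Lemma 3.6.** *In $O(k\log(2k))$ logspace steps, one can recolor a $k$-system and select one token from each pair so that the selected tokens of each group have distinct colors.*

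*Proof.* For $k=1$ there are no pairs. Otherwise, apply Lemma 3.4, remove all edges of color $c$, and modify each group as follows.

* If its tokens of color $c$ lie in a single pair, select one of them and drop that pair from the group.
* Otherwise, they are tokens $a,b$ in distinct pairs $\{a,a'\}$ and $\{b,b'\}$. Replace these two pairs by $\{a',b'\}$.

After renaming the colors, we have a $(k-1)$-system. Solve it recursively, and restore the removed edges with color $c$. The coloring is proper, since $c$ was not used in the recursion. In the second case above, also select $b$ if $a'$ was selected, and select $a$ if $b'$ was selected. Each original pair now has one selected token, and the color $c$ is selected once in each group.

There are $k$ levels of recursion, each taking $O(\log(2k))$ steps. ∎

*Proof of Proposition 3.1.* Apply Lemma 2.2 to the square of $G$, starting from the vertex names. In space $O(\Delta^2\log\Delta\log n)$, this partitions $V(G)$ into sets $S_1,\dots,S_{\Delta^2+1}$, within each of which all distances are at least $3$.

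Let $k=\Delta+1$, and suppose the graph induced by $U=S_1\cup\dots\cup S_{j-1}$ is properly colored from $[k]$. Consider an edge $uv$ with $u\in U$ and $v\in S_j$. The vertex $u$ has no other neighbor in $S_j$, and it misses at least two colors. Attach two pendant edges to $u$, give them two such colors, and make them a pair in a group $X_v$. Add pairs of isolated edges until each group $X_v$ has $k-1$ pairs.

Apply Lemma 3.6 to this $k$-system. Give each edge $uv$ the color of the token selected from its pair, and delete the added edges. The result is proper at $u$ because the recolored system is proper. It is proper at $v$ because the selected tokens of $X_v$ have distinct colors. Since $S_j$ is independent, we have colored the graph induced by $U\cup S_j$.

In total, this takes $O(\Delta^3\log\Delta)$ logspace steps. ∎

## 4. Analysis of the Resampling Algorithm

Consider events $B_1,\dots,B_m$ determined by independent uniform bits. Each event depends only on a given nonempty set of bits, its **scope**. Two events are *neighbors* if their scopes meet.

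**Proposition 4.1.** *Fix a constant $c\ge1$, and let $d\ge3$. Suppose that:*

* **(R1)** *each scope has at most $d^c$ bits and meets at most $d$ scopes, including itself;*
* **(R2)** *a logspace procedure tests whether a given event holds, retaining only $O(\log d)$ bits besides the name of the event whenever it reads a variable;*
* **(R3)** *for each event $B$, there is a function $f_B\ge\mathbf 1_B$ of its scope with $\mathbb Ef_B\le d^{-4}$ and $\|f_B\|\le d^c$.*

*Then an assignment avoiding all the events can be computed in logspace.*

The proof assembles known ingredients and accounts for their space. The resampling table and witness trees come from [MT10], and the selection rule from [CPS17]. Small sample spaces and witnesses of bounded size are used in [CGH13, Har19].

*Proof.* Let $s$ be the least integer with $d^s\ge8m$, so that $s\log d=O(\log n)$. Let $\delta=d^{-2s(c+3)}/(4m)$. Use (F2) with bias $\delta$ to generate a table of bits $R(x,j)$, indexed by the variables $x$ and by $0\le j\le2s$. A variable $x$ that has been resampled $j$ times has value $R(x,j)$.

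In each round, *select* every event that holds and has no neighbor of smaller index that holds. Then resample the scopes of the selected events, which are pairwise disjoint.

**Claim.** *For some seed, no event holds after $s$ rounds.*

Suppose an event holds after $s$ rounds, so that some event would be selected in round $s+1$. A *node* is a pair $(B,t)$ such that $B$ is selected in round $t\le s+1$. Draw an arc from $(B,t)$ to $(B',t')$ if $t'<t$ and the events $B,B'$ are at distance at most $2$. Let $I(a)$ be the set of nodes reachable from a node $a$, including $a$.

Every node $(B,t)$ with $t\ge2$ has an arc to a node of round $t-1$. Otherwise, $B$ and its neighbors would have the same truth values at the starts of rounds $t-1$ and $t$, and $B$ itself would have been selected in round $t-1$. So some node $a$ has $|I(a)|>s$. Choose such an $a$ from the earliest possible round.

For the out-neighbors $b$ of $a$, the sets $I(b)$ have size at most $s$, and their union has size at least $s$. The union of some of them is therefore a set $J$ with $s\le|J|<2s$. No arc leaves $J$.

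Let the depth of $b\in J$ be the length of a longest path from $a$ to $b$ inside $J\cup\{a\}$. Join $b$ to its predecessor on one such path. This gives a tree rooted at $a$ and labeled by events, in which the nodes have the stated depths. If two nodes of $J$ share a variable, they are joined by an arc, so the earlier one is deeper. In particular, siblings have different labels.

Moreover, when $b\in J$ was selected, each variable $x$ in its scope had been resampled exactly as many times as there are deeper nodes of $J$ involving $x$. Thus the labeled tree determines pairwise disjoint sets of table entries on which the events labeling $J$ hold. For a fixed tree with $j$ non-root nodes, the probability of this is at most $d^{-4j}+\delta d^{cj}$. This follows by applying (F2) to the product of the corresponding functions $f_B$.

There are at most $d^2$ events within distance $2$ of any event. So the number of possible trees with a given root label is at most the number of $d^2$-ary trees on $j+1$ nodes, which is
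$$\frac1{j+1}\binom{d^2(j+1)}j\le(\mathrm ed^2)^j\le d^{3j}.$$
The probability that some event holds after $s$ rounds is therefore at most
$$m\sum_{j=s}^{2s-1}\big(d^{-j}+\delta d^{(c+3)j}\big)\le2md^{-s}+\delta m\,d^{2s(c+3)}\le\frac12.$$
This proves the claim.

To simulate the process for a fixed seed, we apply Lemma 2.1. The vertices of $\Gamma$ are the variables, and two variables are adjacent if they lie in scopes that meet. The maximum degree is at most $d^{c+2}$. The state $s_t(x)$ is the number of times $x$ is resampled in the first $t$ rounds.

To compute $s_t(x)$, first decide whether an event involving $x$ is selected in round $t$. To do so, test these events and their neighbors, naming each by its position relative to $x$. Every queried state $s_{t-1}(y)$ is converted at once to the bit $R(y,s_{t-1}(y))$. By (R2), only $O(\log d)$ bits are retained during each query. Finally, query $s_{t-1}(x)$ and add $0$ or $1$.

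The space used is $O(\log n+s\log d)=O(\log n)$. We try all seeds and output the first assignment that avoids every event. ∎

We will verify (R3) through the following observation.

**Lemma 4.2.** *Fix $a>0$ and let $\Delta$ be sufficiently large. Suppose that $\|Z\|\le\Delta^a$, that $0\le z\le\Delta^a$, and that*
$$\mathbb P\big[|Z-z|>\Delta^{0.6}\big]\le\exp(-\Delta^{1/1000}).$$
*If an event implies $Z\ge z+\Delta^{0.7}$, and $Z$ is a function of its scope, then the event satisfies (R3) with $d=\Delta^4$ and a constant $c$ depending only on $a$.*

*Proof.* Take $f=((Z-z)/\Delta^{0.7})^{170}$. Then $0\le f\le\|f\|\le(2\Delta^a)^{170}$, and $f\ge1$ on the event. Also,
$$\mathbb Ef\le\Delta^{-17}+\|f\|\exp(-\Delta^{1/1000})\le\Delta^{-16}.\qquad∎$$

## 5. Analysis of the Random Partition

**Proposition 5.1.** *There is a constant $C$ such that the following holds for all sufficiently large $\Delta$. Let $G$ be bipartite with maximum degree at most $\Delta$. Let $N$ be a power of $2$ such that $\mu=\Delta/N$ satisfies $1\le\mu\le\Delta^{1/1000}$. Then $E(G)$ can be partitioned in logspace into sets $E_0,\dots,E_N$, where $E_0$ has maximum degree at most $C\Delta/\mu^3$ and every other part has maximum degree at most $\mu+\mu^{2/3}+1$.*

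*Proof.* Give each edge $e$ an independent uniform class $h(e)\in[N]$, encoded by $\log N$ bits. Let $\lambda(u,i)$ be the number of edges of class $i$ at $u$. Put $e$ in $E_0$ if $\lambda(u,h(e))>\mu+\mu^{2/3}+1$ for some end $u$ of $e$, and put it in $E_{h(e)}$ otherwise.

For each non-isolated vertex $v$, let $B_v$ be the event that more than $C\Delta/\mu^3$ edges at $v$ lie in $E_0$. It suffices to check that these events satisfy Proposition 4.1 with $d=\Delta^4$.

The scope of $B_v$ consists of the bits of the edges incident to neighbors of $v$. Two scopes meet only if their vertices are within distance $3$, so (R1) holds. The event can be tested with a constant number of counters and adjacency-list positions, so (R2) holds.

For (R3), define
$$\psi_u(x)=\mu^{-12}\Big(x-1-\frac{\deg u-1}N\Big)^{18},\qquad Z=\sum_{e\ni v}\ \sum_{u\in e}\psi_u\big(\lambda(u,h(e))\big).$$
Every edge of $E_0$ at $v$ contributes at least $1$ to $Z$. The load $\lambda(u,h(e))$ is a sum of at most $\Delta$ indicators of subspaces $\{h(f)=h(e)\}$. Hence $\|Z\|\le(2\Delta)^{19}$.

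The variable $\lambda(u,h(e))-1$ is binomial with mean $(\deg u-1)/N\le\mu$. Since $\mu\ge1$, its eighteenth central moment is $O(\mu^9)$. Thus $\mathbb EZ\le C_1\Delta/\mu^3$ for an absolute integer constant $C_1$.

It remains to show that $Z$ is concentrated. Let $M=\Delta^{1/500}$ and $\tilde\psi_u(x)=\psi_u(x)\mathbf 1\{x\le M\}$. Replacing $\psi$ by $\tilde\psi$ in $Z$ gives
$$\tilde Z=\sum_{u:\,uv\in E(G)}\tilde\psi_u\big(\lambda(u,h(uv))\big)+\sum_{i=1}^N\lambda(v,i)\,\tilde\psi_v\big(\lambda(v,i)\big).$$
Every summand here lies in $[0,M^{19}]$.

As $G$ is simple and bipartite, the stars at the neighbors of $v$ are edge-disjoint, and each contains one edge at $v$. Changing $h$ on one such star changes one term of the first sum and at most two terms of the second. Let $z=\mathbb E\tilde Z\le\mathbb EZ$. By (F4), and a Chernoff bound for the loads at $v$ and its neighbors,
$$\mathbb P\big[|Z-z|>\Delta^{0.6}\big]\le2\exp\Big(-\frac{2\Delta^{0.2}}{9M^{38}}\Big)+(\Delta+1)N\Big(\frac{\mathrm e\mu}M\Big)^M\le\exp(-\Delta^{1/1000}).$$

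Take $C=C_1+1$. Since $\Delta/\mu^3\ge\Delta^{0.7}$, the event $B_v$ implies $Z\ge z+\Delta^{0.7}$. Lemma 4.2 now gives (R3). ∎

## 6. Coloring with $O(\Delta)$ Colors

**Proposition 6.1.** *A bipartite graph of maximum degree at most $\Delta$ can be properly edge-colored with $O(\Delta)$ colors in logspace.*

We begin with a weaker bound.

**Lemma 6.2.** *For $\Delta\ge2$, such a graph can be properly edge-colored with $O(\Delta\log\Delta)$ colors in logspace.*

*Proof.* Let $\mathbb F$ be a field whose order $Q$ is a power of $2$ in $[16\Delta,32\Delta)$, and regard edge labels as elements of $\mathbb F^2$. For $w=(a,b)\in\mathbb F^2$ and an edge $e$ with label $(i,j)$, let
$$h_w(e)=i+aj+b.$$
For uniform $w$, the value $h_w(e)$ is uniform, and two adjacent edges have the same value with probability at most $1/Q$.

Let $T=\lceil\log\Delta\rceil+1$. We color from the palette $[T]\times\mathbb F$ in stages. Each stage uses a fresh random walk $w_1,\dots,w_T$ on $\mathbb F^2$, as in (F3). An uncolored edge $e$ takes the color $(t,h_{w_t}(e))$ for the least $t$, if there is one, such that:

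* no adjacent edge received this color in an earlier stage, and
* no adjacent edge $f$ has $h_{w_t}(f)=h_{w_t}(e)$.

This rule keeps the coloring proper. Given the earlier stages, the values of $w_t$ that violate one of the two conditions have density at most $4\Delta/Q\le1/4$. So $e$ stays uncolored with probability at most $2^{1-T}\le1/\Delta$.

Let $s$ be the least integer with $\Delta^s>|E(G)|$. Some choice of walks then colors every edge in $s$ stages. These walks are described by $O(s\log\Delta)=O(\log n)$ bits in total, so we can try all choices. For each choice, Lemma 2.1 applied to the line graph evaluates the coloring in space $O(\log n+s\log\Delta)=O(\log n)$. ∎

*Proof of Proposition 6.1.* For bounded $\Delta$, use the labels as colors. Otherwise, apply Proposition 5.1 with $(\log\Delta)^{1/3}\le\mu<2(\log\Delta)^{1/3}$.

The set $E_0$ has maximum degree $O(\Delta/\log\Delta)$, so Lemma 6.2 colors it with $O(\Delta)$ colors. Every other part has maximum degree at most $3\mu$. Apply Lemma 2.2 to its line graph, starting from the labels within that part. This uses $O(\mu)$ colors and space $O(\log n+\mu\log^2\mu)=O(\log n)$. With disjoint palettes, the total is $O(\Delta)+O(N\mu)=O(\Delta)$ colors. ∎

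## 7. Proofs of Theorems 1.2 and 1.3

Both proofs start from the same reduction.

**Lemma 7.1.** *Let $G$ have sufficiently large maximum degree $\Delta$, and let $\nu$ be an integer with $1\le\nu\le\Delta^{1/2000}$. In logspace, one can partition $E(G)$ into graphs $G_0,\dots,G_N$ and properly edge-color $G_0$ with $O(\Delta/\nu^3)$ colors. The graphs $G_1,\dots,G_N$ have maximum degree at most an integer $D$ satisfying*
$$\nu\le D\le12\nu\qquad\text{and}\qquad ND\le\big(1+O(\nu^{-1/3})\big)\Delta.$$

*Proof.* Orient $G$ by Corollary 3.3. Split each vertex into two copies, one for its outgoing edges and one for its incoming edges. The result is a simple bipartite graph of maximum degree at most $\Delta'=\lfloor\Delta/2\rfloor+1$.

Apply Proposition 5.1 with $\mu=\Delta'/N\in[\nu,2\nu)$, and let $G_i$ be the subgraph of $G$ corresponding to $E_i$. Then $D=2\lfloor\mu+\mu^{2/3}+1\rfloor$ has the stated properties.

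By Proposition 6.1, the set $E_0$ splits into $O(\Delta/\nu^3)$ matchings of the bipartite graph. Each has maximum degree at most $2$ in $G$, so Proposition 3.1 colors it with three colors. ∎

### 7.1. Proof of Theorem 1.2

Replacing $\varepsilon$ by $1/\lceil1/\varepsilon\rceil$, we may assume that $1/\varepsilon$ is an integer. Moderate degrees are handled by the usual repeated splitting.

**Lemma 7.2.** *Let $D\ge1/\varepsilon$ be an integer. A graph of maximum degree at most $D$ can be properly edge-colored with at most $(1+\varepsilon)D$ colors in space $O\big((\log D+\varepsilon^{-3}\log(2/\varepsilon))\log n\big)$.*

*Proof.* If $\varepsilon D<6$, apply Proposition 3.1. Otherwise, let $j$ be the largest integer with $3\cdot2^j\le\varepsilon D$. Splitting $j$ times by Corollary 3.3 gives $2^j$ graphs of maximum degree at most $D/2^j+2<6/\varepsilon+2$. Proposition 3.1 colors them from disjoint palettes, using at most $D+3\cdot2^j$ colors in total. ∎

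*Proof of Theorem 1.2.* Let $\nu=A/\varepsilon^3$, where $A$ is a large integer constant. If $\Delta$ is too small for Lemma 7.1 to apply with this $\nu$, then $\log\Delta=O(\log(2/\varepsilon))$, and Lemma 7.2 suffices.

Otherwise, apply Lemma 7.1. Color each of $G_1,\dots,G_N$ from its own palette by Lemma 7.2, with $\varepsilon/2$ in place of $\varepsilon$. Since $D=O(\varepsilon^{-3})$, the space is as claimed. For sufficiently large $A$, the number of colors is at most
$$(1+\varepsilon/2)\big(1+O(\nu^{-1/3})\big)\Delta+O(\Delta/\nu^3)\le(1+\varepsilon)\Delta.\qquad∎$$

### 7.2. Proof of Theorem 1.3

We now let $D$ grow slowly, so we can no longer afford $\log D$ global splitting steps. We make them local by cutting long trails at random places, as is done for alternating paths in [SV19, BD24]. One application of Proposition 4.1 then controls all the cuts.

By Proposition 3.1, we may assume that $\Delta$ is large. Choose an integer $j$ such that $\delta=2^{-j}=\Theta((\log\log\Delta)^{-1/5})$. Apply Lemma 7.1 with $\nu=\delta^{-4}$, and set
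$$q=\delta^{-3},\qquad t=\lceil(1+\delta)D/q\rceil.$$
Then $1/\delta\le t=O(1/\delta)$. Run the following procedure on each of $G_1,\dots,G_N$, with independent random bits.

**Algorithm 7.3** (Local partial coloring).

1. Each vertex picks a uniformly random subset of $[t]$. Each edge gives the elements of $[t]$ independent uniform priorities from $[q]$.
2. Discard an edge if its ends picked the same set or two of its priorities coincide. Otherwise, put it in *piece* $i$, where $i$ has the highest priority in the symmetric difference of the two sets.
3. Discard every edge that has an end of degree greater than $q$ in its piece.
4. Repeat the following $\log q=3j$ times, in every piece.
   * Pair consecutive edges at each vertex, leaving at most one unpaired. This partitions the piece into trails.
   * Discard each edge independently with probability $\delta^2$, cutting the trails there. Then discard every remaining trail with more than $2q$ edges.
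   * Distribute the edges of each surviving trail alternately between two new pieces, putting its least edge in the first.

The pieces are bipartite, so closed trails have even length and the last operation is well defined. Paired edges that survive go to different pieces, so each repetition halves the degree bound. We end with $tq\le(1+2\delta)D$ matchings in each $G_i$.

**Lemma 7.4.** *Each edge is discarded with probability $O(\delta)$.*

*Proof.* In Step 2, the probability is at most $2^{-t}+t^2/q=O(\delta)$.

For Step 3, condition on the set picked by a vertex $v$. The edges at $v$ then choose their pieces independently, and by symmetry each joins a given piece with probability at most $1/t$. So, given the piece of an edge $e\ni v$, the number of other edges at $v$ in that piece has mean and variance at most $D/t\le q/(1+\delta)$. By Chebyshev's inequality, this number reaches $q$ with probability at most $4/(\delta^2q)=4\delta$.

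In Step 4, an edge lies in an overlong trail only if the $q$ edges following it in one of the two directions escape the random discarding. So each repetition discards it with probability at most $\delta^2+2(1-\delta^2)^q=O(\delta^2)$. Summing over the $3j$ repetitions gives $O(\delta)$. ∎

*Proof of Theorem 1.3.* The outcome at an edge of $G_i$ is determined by the ball of radius $O(jq)$ around it in $G_i$ and by the random bits in that ball. The size of the ball and the number of these bits are at most some $b$ with
$$b=D^{O(jq)}\le\exp\big(O(\delta^{-4})\big)=(\log\Delta)^{o(1)}.$$
In particular, once these bits are stored, the outcome can be computed in logspace by copying the ball with its vertices and edges renamed in order.

Let $Z_v$ be the number of edges at $v$ discarded by Algorithm 7.3, over all of $G_1,\dots,G_N$. By Lemma 7.4, $\mathbb EZ_v\le C_2\delta\Delta$ for an integer constant $C_2$. For each vertex $v$ with an edge in one of these graphs, let $B_v$ be the event that $Z_v>(C_2+1)\delta\Delta$. We check the hypotheses of Proposition 4.1 with $d=\Delta^4$.

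* Each scope has at most $\Delta b$ bits, and each bit lies in at most $D^{O(jq)}$ scopes. This gives (R1).
* To test $B_v$, go through the edges at $v$, keeping a counter and at most $b$ random bits at a time. This gives (R2).
* We have $\|Z_v\|\le\Delta2^b\le\Delta^2$. Also, $Z_v$ is a sum of at most $\Delta$ independent variables in $[0,D]$, one for each $G_i$. Since $\delta\Delta\ge\Delta^{0.7}$, fact (F4) and Lemma 4.2 with $z=\mathbb EZ_v$ give (R3).

Hence we can compute, in logspace, a choice of bits for which the discarded edges form a graph of maximum degree $O(\delta\Delta)$. This graph is either a matching or can be colored with $O(\delta\Delta)$ new colors by Theorem 1.2 with $\varepsilon=1/2$. Give each matching produced by Algorithm 7.3 its own color. Together with the coloring of $G_0$, the number of colors is at most
$$(1+2\delta)ND+O(\delta\Delta)+O(\Delta/\nu^3)=\big(1+O(\delta)\big)\Delta.$$
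We have composed a constant number of logspace steps, which proves the theorem. ∎
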